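\documentclass[11pt]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\outdeg}{outdeg}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Characterizing Fitch's Xenology Relation by Comparing Transfer Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A gene $y$ is xenologous to a gene $x$ if a horizontal transfer lies on
  the lineage from their least common ancestor to $y$. Gei{\ss} et al.\
  proved that a relation arises in this way from a phylogenetic tree if and
  only if each of its restrictions to three genes does. We give a short,
  self-contained proof. It rests on the observation that $y$ is \emph{not}
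  xenologous to $x$ exactly when every transfer in the history of $y$ also
  belongs to the history of $x$. The complement of a xenology relation is
  therefore a quasi-order in which the elements below any given element are
  comparable. Conversely, the Hasse diagram of any such order yields the
  required tree. The proof uses neither an inspection of the three-vertex
  digraphs nor the correspondence between hierarchies and trees. We also
  recover the uniqueness of the least-resolved tree and recognition in
  linear time.
\end{abstract}

\noindent
\textbf{\textit{Keywords:}} Fitch Xenology; Phylogenetic Tree; Quasi-Order;
Forbidden Induced Subgraphs; Least-Resolved Tree; Recognition Algorithm

\section{Introduction}

Genes are usually inherited along the lineages of their host species, but
sometimes a copy passes horizontally from one lineage to another. Fitch
\cite{Fitch} uses the term \emph{xenologs} for genes that are separated by
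such an event. In a gene tree, a transfer is recorded by marking the edge
that leads to the transferred copy. This gives a directed relation on the
leaves, consisting of the pairs $(x,y)$ for which a marked edge occurs
between the least common ancestor of the two genes and $y$.

The directed relation was introduced by Gei{\ss}, Anders, Stadler, Wieseke
and Hellmuth \cite{Geiss}. Their main result \cite[Thm.~2]{Geiss} states
that a relation comes from a tree if and only if all of its three-vertex
subrelations do, which amounts to excluding eight induced subgraphs. The
proof first develops a theory of least-resolved trees. It then superposes
the trees of two vertex-deleted subrelations and adjusts the result in a
long case analysis. Later work has treated undirected \cite{Undirected},
multi-colored \cite{Colored,ColoredII} and partially specified
\cite{Completion} versions of the relation.

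The simplest earlier proof known to us, and the one closest to ours, is due
to Hellmuth and Seemann \cite{HS}. They reconstruct the \emph{clusters} of
the tree from the sets $N[y]$ of genes to which $y$ is not xenologous. They
show that a relation comes from a tree exactly when these sets are
hierarchy-like and satisfy an inequality on their sizes. The tree is
supplied by the correspondence between hierarchies and phylogenetic trees,
after which an edge labeling is defined and verified. The forbidden
subgraphs are connected to this result through a further condition on three
vertices, which is checked against the sixteen digraphs of that order.

In this contribution we reconstruct the \emph{paths from the root} instead.
Once a gene is described by the set of transfers on its path, absence of
xenology becomes set inclusion (Lemma~\ref{lem:history}). Two properties of
inclusion, each involving only three genes, are then evidently necessary.
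The same two properties say directly that a certain Hasse diagram is a tree,
and every edge of this diagram is a transfer. Thus a single condition serves
both to build the tree and to reduce the problem to three vertices. The
hierarchy theorem, the inequality on sizes and the inspection of small
digraphs all drop out.

Some ingredients have a history of their own. Describing a leaf by the
changes on its path from the root is standard for perfect phylogenies
\cite{Gusfield}. Viewing trees as orders in which the predecessors of each
element form a chain is classical, see e.g.\ \cite{Wolk}. Our two properties
are a rearrangement of the three-vertex condition in \cite[Thm.~5]{HS}. What
we add is the direct argument joining these ideas.

The proof consists of Lemmas~\ref{lem:history}--\ref{lem:order} and
Theorem~\ref{thm:main}, and relies on no outside result.
Sections~\ref{sec:lrt} and~\ref{sec:algo} are not needed for it. They give
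brief proofs of the uniqueness theorem and the linear time bound of
\cite{Geiss}.

\section{Preliminaries: Rooted Trees and Edge Labelings}

Throughout, $L$ is a finite set with $|L|\ge 2$. A \emph{tree on $L$} is a
finite rooted tree whose leaves, i.e., vertices without children, are the
elements of $L$. The other vertices are \emph{inner}. The tree is
\emph{phylogenetic} if each inner vertex has at least two children. We write
an edge as $(u,v)$, where $u$ is the parent of $v$, and call it \emph{outer}
if $v$ is a leaf and \emph{inner} otherwise.

The \emph{root path} of a vertex $v$ is the path from the root to $v$. Its
vertices, including $v$, are the \emph{ancestors} of $v$. The last vertex
shared by the root paths of $x$ and $y$ is denoted by $\lca(x,y)$. An
\emph{edge-labeled tree} $(T,\lambda)$ is a tree with a map
$\lambda\colon E(T)\to\{0,1\}$. Accordingly, we speak of 0-edges and
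1-edges. The latter represent transfers.

\section{The Xenology Relation and Transfer Histories}

We use the terminology of \cite{Geiss}.

\begin{definition}
  For an edge-labeled tree $(T,\lambda)$ on $L$, let $\X_{(T,\lambda)}$ be
  the set of pairs $(x,y)\in L\times L$ such that the path from $\lca(x,y)$
  to $y$ contains a 1-edge. The tree \emph{explains} a relation $\X$ on $L$
  if $\X=\X_{(T,\lambda)}$. A relation is \emph{valid} if some edge-labeled
  phylogenetic tree explains it.
\end{definition}

\begin{definition}
  A \emph{triangle} of an irreflexive relation $\X$ on $L$ is the
  restriction of $\X$ to a three-element subset of $L$. We call $\X$ a
  \emph{Fitch relation} if every triangle of $\X$ is valid.
\end{definition}

It is more convenient to work with the complement. Given an irreflexive
relation $\X$, we write
\[
  y\sqsubseteq x \quad\text{if and only if}\quad (x,y)\notin\X .
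\]
In particular, $x\sqsubseteq x$ for all $x\in L$. Given an edge-labeled
tree, the \emph{transfer history} $H(x)$ of a leaf $x$ is the set of 1-edges
on its root path.

\begin{lemma}\label{lem:history}
  An edge-labeled tree on $L$ explains $\X$ if and only if, for all
  $x,y\in L$,
  \[
    y\sqsubseteq x \iff H(y)\subseteq H(x).
  \]
\end{lemma}
\begin{proof}
  The root paths of $x$ and $y$ agree up to $\lca(x,y)$ and share no edge
  after it. Hence $H(y)\setminus H(x)$ is the set of 1-edges on the path
  from $\lca(x,y)$ to $y$.
\end{proof}

The usual suppression of vertices with a single child allows us to construct
trees that need not be phylogenetic.

\begin{lemma}\label{lem:suppress}
  A relation that is explained by an edge-labeled tree on $L$ is valid.
\end{lemma}
\begin{proof}
  A vertex $v$ with a single child is not of the form $\lca(x,y)$ with
  $x,y\in L$. If $v$ is the root, then no path from $\lca(x,y)$ to $y$ uses
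  its edge, and we delete $v$. Otherwise, each such path uses both edges at
  $v$ or neither, and we replace them by one edge carrying the larger of
  their labels. Neither step changes the relation, and repeating them
  produces a phylogenetic tree.
\end{proof}

\section{Characterization of Valid Relations}

We first express validity in terms of $\sqsubseteq$. The main theorem will
then follow by counting the variables in the two conditions.

\begin{lemma}\label{lem:order}
  An irreflexive relation $\X$ on $L$ is valid if and only if the following
  hold for all $x,y,z\in L$:
  \begin{itemize}
  \item[\textup{(O1)}] if $z\sqsubseteq y$ and $y\sqsubseteq x$, then
    $z\sqsubseteq x$;
  \item[\textup{(O2)}] if $y\sqsubseteq x$ and $z\sqsubseteq x$, then
    $y\sqsubseteq z$ or $z\sqsubseteq y$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Suppose that a tree explains $\X$, and apply Lemma~\ref{lem:history}. Then
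  (O1) is the transitivity of inclusion. If $H(y)$ and $H(z)$ are contained
  in $H(x)$, then both are initial segments of $H(x)$, ordered from the
  root, because a history contains all 1-edges above any of its edges. Thus
  one contains the other, which is (O2).

  Conversely, assume (O1) and (O2). Put
  $D(x)=\{y\in L\mid y\sqsubseteq x\}$ and
  $\D=\{\emptyset\}\cup\{D(x)\mid x\in L\}$. Reflexivity and (O1) give
  \begin{equation}\label{eq:D}
    y\sqsubseteq x \iff D(y)\subseteq D(x).
  \end{equation}
  By \eqref{eq:D} and (O2), the members of $\D$ contained in $D(x)$ form a
  chain
  \[
    \emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_k=D(x).
  \]
  So every non-empty member of $\D$ has a largest proper subset in $\D$,
  which we take as its parent. This defines a tree with root $\emptyset$,
  the Hasse diagram of $\D$, in which the displayed chain is the root path
  of $D(x)$.

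  Label all edges of this tree by $1$, and attach each $x\in L$ as a new
  leaf to $D(x)$ by a 0-edge. Every member of $\D$ now has a child, so we
  have a tree on $L$. In it, $H(x)$ consists of all edges of the root path
  of $D(x)$. Therefore
  \[
    H(y)\subseteq H(x)
    \iff D(y)\text{ is an ancestor of }D(x)
    \iff D(y)\subseteq D(x)
    \iff y\sqsubseteq x .
  \]
  The tree explains $\X$ by Lemma~\ref{lem:history}, and $\X$ is valid by
  Lemma~\ref{lem:suppress}.
\end{proof}

\begin{theorem}[{\cite[Thm.~2]{Geiss}}]\label{thm:main}
  The valid relations on $L$ are precisely the Fitch relations on $L$.
\end{theorem}
\begin{proof}
  Both kinds of relation are irreflexive. Conditions (O1) and (O2) refer
  only to the restriction of $\X$ to $\{x,y,z\}$, and by reflexivity of
  $\sqsubseteq$ they hold whenever two of $x,y,z$ coincide. Hence $\X$
  satisfies them if and only if all its triangles do. Now apply
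  Lemma~\ref{lem:order} to $\X$ and to each triangle.
\end{proof}

The proof does not require a list of the valid triangles, but the list is
easily read off. Condition (O1) says that $\sqsubseteq$ is a quasi-order. Up
to isomorphism there are nine quasi-orders on three points: one with a
single equivalence class, three with two classes, and five partial orders.
They are shown in Table~\ref{tab:triangles}, and only the last violates
(O2). Thus eight of the sixteen digraphs on three vertices are valid, namely
those called $A_1,\dots,A_8$ in \cite{Geiss}. The last row is the forbidden
triangle $F_8$. The remaining seven digraphs, $F_1,\dots,F_7$, are those
that violate (O1).

\begin{table}[ht]
  \centering
  \begin{tabular}{llc}
    \hline
    quasi-order on $\{a,b,c\}$ & pairs in $\X$ & valid\\
    \hline
    $a\sim b\sim c$                    & none                & yes\\
    $a\sim b\sqsubset c$               & $ac,bc$             & yes\\
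    $a\sqsubset b\sim c$               & $ab,ac$             & yes\\
    $a\sim b$                          & $ac,ca,bc,cb$       & yes\\
    $a\sqsubset b\sqsubset c$          & $ab,ac,bc$          & yes\\
    $a\sqsubset b$, \ $a\sqsubset c$   & $ab,ac,bc,cb$       & yes\\
    $a\sqsubset b$                     & $ab,ac,ca,bc,cb$    & yes\\
    antichain                          & $ab,ba,ac,ca,bc,cb$ & yes\\
    $a\sqsubset c$, \ $b\sqsubset c$   & $ab,ba,ac,bc$       & no\\
    \hline
  \end{tabular}
  \caption{The triangles satisfying (O1). Here $\sim$ denotes equivalence,
    $\sqsubset$ strict order, and $xy$ the pair $(x,y)$. Elements whose
    relationship is not indicated are incomparable.}
  \label{tab:triangles}
\end{table}

\section{Least-Resolved Trees}\label{sec:lrt}

We now ask how much of an explaining tree is determined by the relation.

\begin{definition}
  An edge-labeled phylogenetic tree explaining $\X$ is \emph{least-resolved}
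  if contracting any inner edge, while keeping the other labels, gives a
  tree that does not explain $\X$.
\end{definition}

The definition in \cite{Geiss} also considers outer edges. This makes no
difference, since their contraction removes a leaf.

The \emph{cluster} $C(v)$ is the set of leaves with ancestor $v$. In a
phylogenetic tree, $u$ is an ancestor of $v$ exactly when
$C(v)\subseteq C(u)$, so the clusters determine the tree. For a leaf $y$,
let $t(y)$ be the lower end of the last 1-edge on its root path, or the root
if $H(y)=\emptyset$. Then $H(y)\subseteq H(x)$ if and only if $t(y)$ is an
ancestor of $x$. By Lemma~\ref{lem:history}, the tree therefore explains
$\X$ if and only if
\begin{equation}\label{eq:N}
  C(t(y))=N[y]\quad\text{for all }y\in L,
  \qquad\text{where } N[y]=\{x\in L\mid y\sqsubseteq x\}.
\end{equation}
This description of $N[y]$, and its role in identifying the least-resolved
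tree, come from \cite{HS,ColoredII}.

\begin{theorem}[{\cite[Thm.~1]{Geiss}}]\label{thm:unique}
  A valid relation $\X$ has exactly one least-resolved tree, up to
  isomorphism. It arises from every phylogenetic tree explaining $\X$ by
  contracting inner edges, and hence has the fewest vertices among them.
\end{theorem}
\begin{proof}
  Let $(T,\lambda)$ be least-resolved, and let $e=(u,v)$ be an inner edge.
  Suppose that $v\neq t(y)$ for all $y\in L$. Contracting $e$ then preserves
  the last edge of every non-empty history and the set of leaves below that
  edge, while empty histories stay empty. Thus \eqref{eq:N} continues to
  hold, a contradiction. Hence $v=t(y)$ for some $y$, so $e$ is a 1-edge and
  $C(v)=N[y]$.

  Together with \eqref{eq:N}, this shows that the clusters of $T$ are
  exactly $L$, the singletons, and the sets $N[y]$. All inner edges have
  label $1$. The outer edge at $y$ has label $1$ if and only if $t(y)=y$,
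  that is, $N[y]=\{y\}$. So $\X$ determines $(T,\lambda)$.

  Finally, take any phylogenetic tree explaining $\X$ and contract inner
  edges for as long as this is possible without changing the relation. The
  result is least-resolved.
\end{proof}

The construction in Lemma~\ref{lem:order}, followed by suppression, produces
this very tree. Indeed, only the root $\emptyset$ and vertices $D(x)$ whose
sole child is $x$ can be suppressed. Each remaining inner vertex other than
the root is some $D(y)$, entered by a 1-edge and joined to $y$ by a 0-edge.
It thus equals $t(y)$. Contracting the edge above it would remove the
cluster $N[y]$, which \eqref{eq:N} requires.

\section{Algorithmic Considerations}\label{sec:algo}

The linear-time algorithm of \cite{Geiss} starts by computing the cotree of
a directed cograph. Since $|D(x)|=|L|-\outdeg(x)$, the Hasse diagram of $\D$
can instead be found by sorting degrees, in the spirit of \cite{Gusfield}.

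Let $\X$ be given by adjacency lists. Number the elements of $L$ as
$x_1,\dots,x_n$ by non-increasing out-degree, and start with a root $\rho$.
For $i=1,\dots,n$, do the following.
\begin{enumerate}
\item Find the largest $j<i$ with $(x_i,x_j)\notin\X$.
\item If there is no such $j$, let $v_i$ be a new child of $\rho$. If
  $\outdeg(x_j)=\outdeg(x_i)$, put $v_i=v_j$. Otherwise, let $v_i$ be a new
  child of $v_j$. An edge created in this step has label $1$.
\item Attach the leaf $x_i$ to $v_i$ by a 0-edge.
\end{enumerate}

\begin{theorem}[cf.\ {\cite[Sec.~6]{Geiss}}]
  In $\mathcal{O}(|L|+|\X|)$ time one can decide whether an irreflexive
  relation $\X$ on $L$ is a Fitch relation and, if so, construct its
  least-resolved tree.
\end{theorem}
\begin{proof}
  Suppose first that $\X$ is a Fitch relation. By \eqref{eq:D}, the indices
  eligible in Step~1 are the $j<i$ with $D(x_j)\subseteq D(x_i)$. These sets
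  form a chain. By the numbering, they include every non-empty proper subset
  of $D(x_i)$ in $\D$, and the largest index gives the largest set. If
  $D(x_i)$ has occurred before, the chosen set $D(x_j)$ thus equals
  $D(x_i)$. If not, it is the parent of $D(x_i)$, and this parent is
  $\emptyset$ when no index is eligible. By induction on $i$, the procedure
  builds the tree of Lemma~\ref{lem:order}, with $v_i$ in the role of
  $D(x_i)$. Suppression gives the least-resolved tree.

  Bucket sorting and suppression take $\mathcal{O}(n)$ time. For Step~1,
  mark the out-neighbors of $x_i$ and scan $x_{i-1},x_{i-2},\dots$ up to the
  first unmarked element. This takes $\mathcal{O}(1+\outdeg(x_i))$ time.

  For arbitrary input, the procedure still builds an edge-labeled tree
  $(T,\lambda)$ on $L$ in linear time. By the first paragraph,
  Lemma~\ref{lem:suppress} and Theorem~\ref{thm:main}, $\X$ is a Fitch
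  relation if and only if $\X=\X_{(T,\lambda)}$. Now
  $(x_i,x_j)\in\X_{(T,\lambda)}$ exactly when $v_j$ is not an ancestor of
  $v_i$. The entry and exit times of a depth-first search decide this in
  constant time per pair, so we can test $\X\subseteq\X_{(T,\lambda)}$ in
  linear time. One more pass from the root gives, for each $i$, the number
  $d_i$ of leaves attached to ancestors of $v_i$. It remains to compare
  $|\X|$ with $|\X_{(T,\lambda)}|=\sum_i(n-d_i)$.
\end{proof}

\section{Concluding Remarks}

The xenology relation records which transfer histories are contained in
which others, and nothing more. This explains why its minimal obstructions
have three vertices: three elements suffice to witness a failure of
transitivity, or two incomparable elements below a third. It also shows what
can be learned about the gene tree. Genes with equal histories are grouped
together and the groups are arranged by inclusion, but branchings that occur
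between consecutive transfers are not resolved.

\begin{thebibliography}{9}

\bibitem{Fitch}
W.~M. Fitch.
Homology: a personal view on some of the problems.
\emph{Trends Genet.}, 16:227--231, 2000.

\bibitem{Geiss}
M.~Gei{\ss}, J.~Anders, P.~F. Stadler, N.~Wieseke, and M.~Hellmuth.
Reconstructing gene trees from Fitch's xenology relation.
\emph{J. Math. Biol.}, 77(5), 2018. arXiv:1711.02152.

\bibitem{Undirected}
M.~Gei{\ss}, M.~Hellmuth, Y.~Long, and P.~F. Stadler.
A short note on undirected Fitch graphs.
arXiv:1712.01544, 2017.

\bibitem{Gusfield}
D.~Gusfield.
Efficient algorithms for inferring evolutionary trees.
\emph{Networks}, 21:19--28, 1991.

\bibitem{Colored}
M.~Hellmuth.
Generalized Fitch graphs: Edge-labeled graphs that are explained by
edge-labeled trees.
arXiv:1802.03657, 2018.

\bibitem{HS}
M.~Hellmuth and C.~R. Seemann.
Alternative characterizations of Fitch's xenology relation.
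\emph{J. Math. Biol.}, 79, 2019. arXiv:1811.12661.

\bibitem{ColoredII}
M.~Hellmuth, C.~R. Seemann, and P.~F. Stadler.
Generalized Fitch graphs II: Sets of binary relations that are explained by
edge-labeled trees.
arXiv:1911.07469, 2019.

\bibitem{Completion}
M.~Hellmuth, P.~F. Stadler, and S.~Thekkumpadan Puthiyaveedu.
Fitch graph completion.
arXiv:2306.06878, 2023.

\bibitem{Wolk}
E.~S. Wolk.
The comparability graph of a tree.
\emph{Proc. Amer. Math. Soc.}, 13:789--795, 1962.

\end{thebibliography}

\end{document}
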